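\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\scriptstyle\blacksquare$\medskip}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mP}{\mathbb P}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mH}{\mathcal H}
\newcommand{\mN}{\mathcal N}
\newcommand{\mV}{\mathcal V}
\newcommand{\mE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\LARGE Higher $R$-matrix valued Lax pairs for the Calogero-Inozemtsev system and the spectrum of the XYZ long-range spin chain of ${\rm BC}_n$ type}

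\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Matushko, Mostovskii and Zotov found an $R$-matrix valued Lax pair for the elliptic Calogero-Inozemtsev system and conjectured that the associated XYZ long-range spin chain is integrable. For Baxter's $R$-matrix and five arbitrary constants we extend their Lax pair to all $n$ flows, both classical and quantum, and obtain $n$ commuting Hamiltonians of the chain at every equilibrium. We then compute the spectrum. For the real equilibrium and all its analytic continuations, the $2^n$ energies are $\mE+\frac14(\pm\ka_1\pm\dots\pm\ka_n)$, where $\mE$ is explicit and $\ka_k$ are the frequencies of small oscillations of the classical particles. Thus the chain has the spectrum of free fermions. The proof rests on the fact that parallel transport of the spins around a generic complex Liouville torus generates the Pauli group.
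\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec1}

\paragraph{Calogero-Inozemtsev system and $R$-matrices.}
The classical system of \cite{Inoz} has the Hamiltonian
\begin{equation}\label{H}
H=\frac12\sum_{i=1}^np_i^2-U(q),\qquad
U=g^2\sum_{i<j}\Big(\wp(q_i-q_j)+\wp(q_i+q_j)\Big)+\frac12\sum_{i=1}^n\sum_{a=0}^3\nu_a^2\,\wp(q_i+\om_a),
\end{equation}
with $\{p_i,q_j\}=\delta_{ij}$ and five complex constants $g,\nu_0,\dots,\nu_3$. Our conventions for elliptic functions are collected in the Appendix. Takasaki \cite{Ta} gave a Lax pair of size $2n\times2n$ for (\ref{H}).

In type A, Levin, Olshanetsky and Zotov \cite{LOZ} observed that the entries of a Lax matrix may be replaced by $R$-matrices satisfying the associative Yang-Baxter equation \cite{FK,Pol}. The main theorem of Matushko, Mostovskii and Zotov \cite{MMZ} does this for Takasaki's pair, using a boundary $K$-matrix as well. Their Lax equation is
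\begin{equation}\label{LaxMMZ}
\{H,\mL(z)\}=[\mL(z),\mM(z)+\mH].
\end{equation}
For Baxter's $R$-matrix the entries act on $\mV=(\mC^2)^{\otimes n}$, and $\mH(q)=\mE(q)+\mH^\circ(q)$, where
\begin{gather}
\mE=-\frac g2\sum_{i<j}\Big(E_2(q_i-q_j)+E_2(q_i+q_j)\Big)-\frac{\nu_0}2\sum_{i}E_2(q_i),\label{E0}\\
\mH^\circ=\frac g2\sum_{i<j}\sum_{a=1}^3\Big(\vf_a'(q_i-q_j)+\vf_a'(q_i+q_j)\Big)\sigma^{(i)}_{4-a}\sigma^{(j)}_{4-a}
+\frac12\sum_{i}\sum_{a=1}^3\nu_a\,\vf_a'(q_i+\om_a)\,\sigma^{(i)}_{4-a}.\label{chain}
\end{gather}
Here $\sigma_k^{(i)}$ are the Pauli matrices in the $i$-th factor, and $\sigma_4=1$.

\paragraph{Long-range spin chains.}
Let $\zeta$ be an equilibrium, $\nabla U(\zeta)=0$. Then $\mH(\zeta)$ is the Hamiltonian of the XYZ long-range chain of ${\rm BC}_n$ type. Its integrability was conjectured in \cite[Section 7]{MMZ}. The Lax pair has since been extended to ${\rm GL}_N$ $R$-matrices \cite{MMZ2} and to interacting tops \cite{DZ}. Both papers leave the integrability of the chains open.

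More is known about the type A chain of Sechin and Zotov \cite{SeZ}. Chalykh and Matushko \cite{ChM} constructed its commuting Hamiltonians by means of $R$-matrix Dunkl operators, building on \cite{BFV,EFMV,Ch1,Ch2}. They also announced a ${\rm BC}_n$ version, which to our knowledge has not appeared. Free fermions are known to occur in two limits of the type A chain. Its short-range limit is the antiperiodic XX model \cite{KL}, and its trigonometric limit is the Fukui-Kawakami chain with twist $1/2$, see \cite{KLe}. We know of no description of the spectrum in the elliptic case, for either root system.

\paragraph{Purpose of the paper.}
We prove two theorems, both for Baxter's $R$-matrix.

Theorem \ref{th1} includes (\ref{LaxMMZ}) in a hierarchy of $n$ classical and $n$ quantum Lax equations with commuting quantum Hamiltonians. At any equilibrium it gives $n$ commuting operators on $\mV$, the first of which is $\mH(\zeta)$. This part carries the method of \cite{ChM} over to ${\rm BC}_n$.

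Theorem \ref{th2}, the main result, determines the spectrum. Let $\ka_1^2,\dots,\ka_n^2$ be the eigenvalues of the $n\times n$ matrix $\p_i\p_jU(\zeta)$. We call $\ka_k$ the {\it frequencies}. Then
\begin{equation}\label{main}
\det\big(E-\mH(\zeta)\big)=\prod_{\epsilon_1,\dots,\epsilon_n=\pm1}\Big(E-\mE(\zeta)-\frac14\sum_{k=1}^n\epsilon_k\ka_k\Big).
\end{equation}
This holds on the {\it principal family} of equilibria, which consists of the real equilibrium and all its analytic continuations in $\tau$ and the five constants (Section \ref{sec23}). At a generic point of this family the $n$ commuting operators have simple joint spectrum. So they generate a maximal commutative subalgebra of ${\rm End}\,\mV$, which proves the conjecture of \cite{MMZ} in a strong form.

To prove (\ref{main}) we view the spin Hamiltonians as a flat connection along the classical flows, as in the theory of hybrid systems \cite{LRS}. In Section \ref{sec5} we compute its holonomy on a generic complex Liouville torus. In Section \ref{sec6} we let the torus degenerate to the equilibrium, where the spin Hamiltonians become logarithms of the holonomies.

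\section{The classical model}\label{sec2}

In this Section we collect the facts about the scalar system which are needed later. Put $\Gamma=\mZ+\tau\mZ$, $X=(\mC/\Gamma)^n$ and $W=S_n\ltimes\mZ_2^n$. The {\it walls} are the hypersurfaces $q_i\pm q_j\in\Gamma$ and $q_i+\om_a\in\Gamma$. The group $W$ acts freely on their complement $X^{\rm reg}$, and the phase space is $M=(X^{\rm reg}\times\mC^n)/W$.

\subsection{Integrals of motion}
Label the rows and columns of Takasaki's matrix by the vectors $\xi,\eta\in\{\pm e_1,\dots,\pm e_n\}$, and write $q_\xi=(\xi,q)$, $p_\xi=(\xi,p)$. Then
\begin{equation}\label{L}
L_{\xi\xi}=p_\xi,\qquad L_{\xi,-\xi}=\sum_{a=0}^3\nu_ae^{4\pi\imath z\p_\tau\om_a}\phi(2z,q_\xi+\om_a),\qquad
L_{\xi\eta}=g\,\phi(z,q_\xi-q_\eta)\quad(\eta\neq\pm\xi).
\end{equation}
It satisfies a Lax equation for the flow of $H$, see \cite{Ta} and \cite[Section 3]{MMZ}. Fix a generic $z_0$ and put
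$$f_1=H,\qquad f_r=\frac1{4r}\tr L(z_0)^{2r},\quad r=2,\dots,n.$$
Let $\cC$ be the algebra of all $W$-invariant polynomials in $p$, with coefficients meromorphic on $X$, which Poisson commute with $H$. Then $f_r\in\cC$, and its top term in $p$ is $\frac1{2r}\sum_ip_i^{2r}$.

\begin{lemma}\label{lemC}
Any $n$ elements of $\cC$ with these top terms generate $\cC$. All elements of $\cC$ are even in $p$ and Poisson commute with each other.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{flow}
\{H,f\}=p\cdot\p_qf+\nabla U\cdot\p_pf .
\end{equation}
So the top term of $f\in\cC$ is constant along the lines $q+\mC p$. For generic $p$ these lines are Zariski dense in $X$. Hence the top term is a $W$-invariant polynomial in $p$ alone, and the first claim follows by induction on the degree. In particular the degree of a nonzero element is even. The odd part of $f\in\cC$ lies in $\cC$, so it vanishes. The bracket of two elements of $\cC$ is odd and lies in $\cC$, so it vanishes too.
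\end{proof}

\subsection{Collisions}
Suppose that the five constants are nonzero. Near a point lying on exactly one wall, choose orthonormal coordinates $(x,q')$ in which the wall is $x=0$, with momenta $(p_x,p')$. Then $U=c^2/(2x^2)+U_0(x^2,q')$, where $U_0$ is holomorphic and $c=g$ or $c=\nu_a$. Put
\begin{equation}\label{chart}
u_1=x^2,\qquad u_2=xp_x,\qquad u_3=p_x^2-c^2/x^2,\qquad\text{so that}\quad u_1u_3=u_2^2-c^2 .
\end{equation}
The last equation defines a smooth surface, the rank one Calogero-Moser space (cf. \cite{Wi}). Its brackets are $\{u_2,u_1\}=2u_1$, $\{u_3,u_1\}=4u_2$, $\{u_3,u_2\}=2u_3$. Together with $(q',p')$ it forms the {\it collision chart}. The part $u_1\ne0$ of the chart is an open subset of $M$. In the chart
\begin{equation}\label{Hchart}
H=\tfrac12u_3+\tfrac12p'^2-U_0(u_1,q'),\qquad \{H,u_1\}=2u_2 ,
\end{equation}
and $u_2=\pm c\neq0$ on the divisor $u_1=0$.

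\begin{lemma}\label{lemchart}
An element $f\in\cC$ of degree $d$ is a finite sum of terms $a(u_1,q')\,u_2^ju_3^k\,p'^\beta$ with holomorphic $a$, where $j\in\{0,1\}$ and $j+2k+|\beta|\le d$. The terms with $j+2k+|\beta|=d$ give the top term of $f$, with $p_x^2$ replaced by $u_3$.
\end{lemma}
\begin{proof}
Since $f$ is invariant under $(x,p_x)\to(-x,-p_x)$, it has such an expansion in which the coefficients may have poles at $u_1=0$. Suppose that their maximal order is $N>0$. Then $f=u_1^{-N}f_0$, where $f_0$ is holomorphic in the chart and does not vanish identically on $\{u_1=0,\ u_2=\pm c\}$. By (\ref{Hchart}), $\{H,f\}=-2Nu_2u_1^{-N-1}f_0+O(u_1^{-N})\ne0$, a contradiction.
\end{proof}

\subsection{Equilibrium positions}\label{sec23}
An equilibrium is a point $\zeta$ off the walls with $\nabla U(\zeta)=0$. Every $f\in\cC$ has a critical point at $(\zeta,0)$. Indeed, $\p_pf(\zeta,0)=0$ by evenness, and (\ref{flow}) gives $p\cdot\p_qf(\zeta,p)=0$ for all $p$.

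The linearized flow of $H$ has eigenvalues $\pm\ka_k$. We call $\zeta$ {\it regular} if these $2n$ numbers are distinct and the linearized flows of $f_1,\dots,f_n$ are linearly independent. These flows then span a Cartan subalgebra of $\mathfrak{sp}_{2n}$. Regularity is an open condition, and it does not depend on the choice of generators of $\cC$.

Let $Z$ be the analytic set of all $(\tau,g^2,\nu_0^2,\dots,\nu_3^2,\zeta)$ such that $\zeta$ is an equilibrium. Take $\tau\in\imath\mathbb R_+$, $g^2,\nu_0^2,\nu_1^2>0$ and $\nu_2=\nu_3=0$. In the alcove $\frac12>q_1>\dots>q_n>0$ the function $U$ has positive definite Hessian, and it tends to $+\infty$ at the boundary. So it has a unique critical point there, the {\it real equilibrium}. These points form a connected subset of the smooth locus of $Z$. The {\it principal family} $Z_0$ is the irreducible component of $Z$ containing them. Near these points $\tau$ and the squares of the five constants are local coordinates on $Z_0$.

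\begin{lemma}\label{lemreg}
On a nonempty open subset of $Z_0$ the five constants are nonzero, the equilibrium is regular, and ${\rm Re}\,\ka_k^2>0$ for all $k$.
\end{lemma}
\begin{proof}
Take $g,\nu_0,\nu_1>0$ and $\nu_2=\nu_3=0$, with $\mu/g$ irrational, where $\mu=\nu_0+\nu_1$. Let $\tau\to\imath\infty$ and then $z_0\to\imath\infty$. In this limit $\phi(z_0,u)$ and $\phi(2z_0,u)$ tend to $\pi(\cot\pi u-\imath)$, so all $f_r$ converge. By openness it suffices to prove that the limiting equilibrium is regular and has $\ka_k^2>0$.

In the limit $U=\frac12(\nabla S)^2+{\rm const}$ (see \cite{CS}), where
$$S=g\sum_{i<j}\log\big(\sin\pi(q_i-q_j)\sin\pi(q_i+q_j)\big)+\sum_i\big(\nu_0\log\sin\pi q_i+\nu_1\log\cos\pi q_i\big).$$
The equilibrium $\zeta$ is the maximum of $S$ in the alcove. The Lagrangian graph $p=\nabla S$ is invariant under the flow of $H$, which restricts to $\dot q=\nabla S$. For $c_i=\cos2\pi q_i$ this reads
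$$\dot c_i=-2\pi^2\Big(\mu c_i+\nu_0-\nu_1+2g\sum_{j\ne i}\frac{c_i^2-1}{c_i-c_j}\Big).$$
The elementary symmetric functions $m_k$ of $c_1,\dots,c_n$ are local coordinates near $\zeta$. They satisfy $\dot m_k=-\ka_km_k+(\text{a combination of }1,m_1,\dots,m_{k-1})$ with
\begin{equation}\label{trig}
\ka_k=2\pi^2k\big(\mu+g(2n-k-1)\big),
\end{equation}
in agreement with \cite{CS}. These numbers are positive and distinct.

There is no relation $\ka_k=\sum_jn_j\ka_j$ with integers $n_j\ge0$ and $\sum n_j\ge2$. Such a relation would give both $k=\sum n_jj$ and $k^2=\sum n_jj^2$, which is impossible. Consequently, in coordinates where the flow is linear and diagonal, every holomorphic vector field commuting with it is also linear and diagonal.

All trajectories on the graph near $\zeta$ tend to $\zeta$, so each $f_r$ is constant on the graph. Its Hamiltonian vector field is therefore tangent to the graph, and is linear in the coordinates just described. It remains to see that these $n$ vector fields are linearly independent.

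Continue them to the region ${\rm Im}\,q_1\gg\dots\gg{\rm Im}\,q_n\gg0$. There $L$ tends to a triangular matrix with diagonal entries $\pm p_j$, so $\p f_r/\p p_j\to p_j^{2r-1}$. Moreover $p_j=\p_jS\to-\imath\pi(\mu+2g(n-j))$. These limits have distinct nonzero squares, so $\det(p_j^{2r-1})\neq0$.
\end{proof}

\section{\texorpdfstring{$R$}{R}-matrix Dunkl operators of \texorpdfstring{${\rm BC}_n$}{BCn} type}\label{sec3}

In this Section we use the associative Yang-Baxter equations of \cite{MMZ} to define commuting Dunkl operators. Following \cite{EFMV,Ch1,ChM}, we then substitute them into the classical integrals.

\subsection{\texorpdfstring{$R$}{R}-matrix and \texorpdfstring{$K$}{K}-matrix identities}
We use the matrices of \cite[Section 6]{MMZ}, which go back to \cite{Ba} and \cite{IK}:
\begin{align}
R^z_{12}(q)&=\frac12\sum_{a=0}^3e^{2\pi\imath q\p_\tau\om_a}\,\phi\Big(q,\om_a+\frac z2\Big)\,\sigma_{4-a}\otimes\sigma_{4-a},\\
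K^z(q)&=\sum_{a=0}^3\nu_a\,e^{2\pi\imath(q+z+\om_a)\p_\tau\om_a}\,\phi(q+\om_a,z+\om_a)\,\sigma_{4-a}.
\end{align}
Clearly $R_{12}=R_{21}$, and the matrices $R_{12}^z(q)$ with different arguments commute. Both $R$ and $K$ change sign under $(z,q)\to(-z,-q)$. If $P$ is the permutation matrix, then
\begin{equation}\label{fourier}
R^z_{12}(q)P_{12}=R^q_{12}(z),\qquad K^z(q)=K^q(z).
\end{equation}
From (\ref{quasi}) we get
\begin{equation}\label{per}
\begin{aligned}
R_{12}^z(q+1)&=\sigma_3^{(1)}R_{12}^z(q)\sigma_3^{(1)},&\qquad R_{12}^z(q+\tau)&=e^{-\pi\imath z}\sigma_1^{(1)}R_{12}^z(q)\sigma_1^{(1)},\\
K^z(q+1)&=\sigma_3K^z(q)\sigma_3,& K^z(q+\tau)&=e^{-2\pi\imath z}\sigma_1K^z(q)\sigma_1 .
\end{aligned}
\end{equation}
In each argument $R$ has simple poles on $\Gamma$, and $K$ has at most simple poles on $\frac12\Gamma$. The residues at $z=0$ are $1$ and $\nu_0$. Hence $F^z=\p_qR^z$ and $Y^z=\p_qK^z$ are regular at $z=0$, and (\ref{E0})--(\ref{chain}) can be written as
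\begin{equation}\label{HF}
\mH=g\sum_{i<j}\Big(F^0_{ij}(q_i-q_j)+F^0_{ij}(q_i+q_j)\Big)+\frac12\sum_iY_i^0(q_i).
\end{equation}

We need the following identities from \cite{Pol,LOZ} and \cite[Section 6]{MMZ}, where $q_{ij}=q_i-q_j$ and $q^+_{ij}=q_i+q_j$:
\begin{gather}
R^z_{12}(q)R^z_{12}(-q)=\wp(z)-\wp(q),\qquad K^z(q)K^z(-q)=\sum_{a=0}^3\nu_a^2\big(\wp(z+\om_a)-\wp(q+\om_a)\big),\label{unit}\\
R^z_{12}(q_{12})R^w_{23}(q_{23})=R^w_{13}(q_{13})R^{z-w}_{12}(q_{12})+R^{w-z}_{23}(q_{23})R^z_{13}(q_{13}),\label{aybe}\\
R_{ij}^{w+z}(q_{ij})K_j^w(q_j)=K_i^w(q_i)R_{ij}^{z-w}(q_{ij})+R_{ij}^{w-z}(q^+_{ij})K_i^z(q_i)+K_j^{-z}(q_j)R_{ij}^{w+z}(q^+_{ij}).\label{four}
\end{gather}

\subsection{Dunkl operators}
An element $w\in W$ acts on $\mV$-valued functions by an operator $\hat w$. It transforms $q$ and permutes the tensor factors according to the image of $w$ in $S_n$. Let $\hat p_i=\hbar\p_{q_i}$. We write operators as $\sum_wa_w\hat w$, with the momenta placed on the right in each $a_w$. Expansions in $\hbar$ refer to this form, and the classical limit is $\hbar\to0$, $\hat p\to p$.

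Let $\la\in\mC^n$ be a parameter. For the roots of ${\rm B}_n$, with reflections $s_\alpha$, define
$$\Theta_\alpha=g\,R_{ij}^{(\alpha,\la)}\big((\alpha,q)\big)\,\hat s_\alpha\quad(\alpha=\pm e_i\pm e_j),\qquad
\Theta_\alpha=K_i^{(\alpha,\la)}\big((\alpha,q)\big)\,\hat s_\alpha\quad(\alpha=\pm e_i).$$
Then $\Theta_{-\alpha}=-\Theta_\alpha$. Let $\Theta'_\alpha$ be the same expressions with $F,Y$ in place of $R,K$. The Dunkl operators are
\begin{equation}\label{dunkl}
y_\xi(\la)=\hat p_\xi+\sum_{\alpha>0}(\alpha,\xi)\,\Theta_\alpha,\qquad\text{and they satisfy}\quad \hat w\,y_\xi(\la)\,\hat w^{-1}=y_{w\xi}(w\la).
\end{equation}
We put $y_i=y_{e_i}$.

\begin{lemma}\label{lemD}
The operators $y_\xi(\la)$ commute, and
\begin{equation}\label{quad}
\frac12\sum_iy_i^2-U(\la)=\frac12\sum_i\hat p_i^2-U(q)+\frac\hbar2\sum_{\alpha>0}(\alpha,\alpha)\,\Theta'_\alpha .
\end{equation}
\end{lemma}
\begin{proof}
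The commutator $[\hat p_\xi,\Theta_\alpha]$ is $(\alpha,\xi)$ times an operator independent of $\xi$. So the terms linear in $\Theta$ cancel in $[y_\xi,y_\eta]$. In (\ref{quad}) they give the last sum, and the squares $\Theta_\alpha^2$ give $U(\la)-U(q)$ by (\ref{unit}).

It remains to prove that $\sum_{\alpha\neq\beta}b(\alpha,\beta)\Theta_\alpha\Theta_\beta=0$, the sum being over positive roots, when $b$ is a skew form or the scalar product. Each summand is unchanged if a root is replaced by its negative. We group the terms according to the rotation $s_\alpha s_\beta$.

{\it Order 2.} The roots are orthogonal, and $\Theta_\alpha,\Theta_\beta$ commute. For the pair $e_i\pm e_j$ this holds because the matrices $R_{ij}$ commute. So these terms drop out.

{\it Order 3.} Up to conjugation by $W$, the roots involved are $\alpha=e_i-e_j$, $\beta=e_j-e_k$, $\gamma=e_k-e_i$. Here $b(\alpha,\beta)=b(\beta,\gamma)=b(\gamma,\alpha)$ and
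$$\Theta_\alpha\Theta_\beta+\Theta_\beta\Theta_\gamma+\Theta_\gamma\Theta_\alpha=0 .$$
This is (\ref{aybe}) with $(1,2,3)=(j,i,k)$, $z=\la_j-\la_i$ and $w=\la_j-\la_k$.

{\it Order 4.} Up to conjugation, the roots are $\alpha_1,\dots,\alpha_4=e_i-e_j,\ e_i,\ e_i+e_j,\ e_j$. Here $b(\alpha_1,\alpha_2)=b(\alpha_2,\alpha_3)=b(\alpha_3,\alpha_4)=-b(\alpha_4,\alpha_1)$ and
$$\Theta_{\alpha_1}\Theta_{\alpha_2}+\Theta_{\alpha_2}\Theta_{\alpha_3}+\Theta_{\alpha_3}\Theta_{\alpha_4}-\Theta_{\alpha_4}\Theta_{\alpha_1}=0 .$$
This is (\ref{four}) with $w=\la_i$ and $z=-\la_j$.
\end{proof}

Let $f_r(\la,y)$ be the result of the substitution $q\to\la$, $p\to y(\la)$ in $f_r$. The left side of (\ref{quad}) is $f_1(\la,y)$.

\begin{proposition}\label{propD}
The operator $f_r(\la,y)$ has no poles in $\la$ along the walls passing through $\la=0$. Its classical limit is a scalar function $h_r(q,p)$, which contains no $\hat w\ne1$ and does not depend on $\la$.
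\end{proposition}
\begin{proof}
The operator is polynomial in the five constants, so we may assume that they are nonzero. Its poles in $\la$ lie on the walls, and it suffices to examine a generic point of each wall.

Apply Lemma \ref{lemchart} in the variables $(\la,y)$. The components $y'$ tangent to the wall are regular there, since they do not contain the singular $\Theta_\alpha$. The element $u_2=xy_x$ is regular because the pole of $\Theta_\alpha$ is simple. By (\ref{Hchart}), $u_3$ is regular whenever $f_1(\la,y)$ is. By (\ref{quad}) this is the case on the walls through $\la=0$, and in the classical limit it is the case on all walls. So the first claim holds, and the classical limit $b=\sum_wb_w\hat w$ of $f_r(\la,y)$ is entire in $\la$.

By (\ref{fourier}) and (\ref{per}), the shift $\la\to\la+e_i$ conjugates the classical Dunkl operators by $\sigma_3^{(i)}$. The shift $\la\to\la+\tau e_i$ acts on them by $y\to G_i^{-1}yG_i$, where $G_i=e^{\pi\imath q_i}\sigma_1^{(i)}$. The same is true for $b$. Thus the entries of $b_w$ have period $2$ in $\la_i$, and under $\la_i\to\la_i+2\tau$ they are multiplied by $\exp\big(-2\pi\imath(q-w^{-1}q)_i\big)$.

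Expanding in Fourier series, we find for generic $q$ that $b_w=0$ if $w\ne1$, and that $b_1$ is independent of $\la$. Then $b_1$ commutes with all $\sigma_1^{(i)}$ and $\sigma_3^{(i)}$, so it is scalar.
\end{proof}

\section{\texorpdfstring{$R$}{R}-matrix valued Lax pairs for all flows}\label{sec4}

In this Section we derive the hierarchy. With the labelling used in (\ref{L}), the Lax matrix of \cite{MMZ} is
\begin{equation}\label{RL}
\mL_{\xi\xi}=p_\xi,\qquad \mL_{\xi,-\xi}=K_i^z(q_\xi),\qquad \mL_{\xi\eta}=gR_{ij}^z(q_\xi-q_\eta)\qquad(\xi=\pm e_i,\ \eta=\pm e_j,\ i\ne j).
\end{equation}
Let $\hat\mL$ be the same matrix with $\hat p$ in place of $p$. The traceless part of $A\in{\rm End}\,\mV$ is denoted by $A^\circ$.

\begin{theorem}\label{th1}
For any $\tau,g,\nu_0,\dots,\nu_3$ there are ${\rm End}\,\mV$-valued differential operators $\hat H_r=h_r+\hbar\mH_r+O(\hbar^2)$ and $2n\times2n$ matrices of such operators $\hat\mM_r(z)=\mM_r(z)+O(\hbar)$, $r=1,\dots,n$, with the following properties.
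\begin{enumerate}
\item The $\hat H_r$ commute, and $\hat H_1=H(q,\hat p)+\hbar\mH(q)$. The scalar functions $h_r$ belong to $\cC$ and have top terms $\frac1{2r}\sum p_i^{2r}$. The degree of $\mH_r$ in $p$ is at most $2r-2$.
\item The quantum and classical Lax equations hold:
\begin{equation}\label{Laxall}
[\hat H_r,\hat\mL(z)]=\hbar\,[\hat\mL(z),\hat\mM_r(z)],\qquad \{h_r,\mL(z)\}=[\mL(z),\mM_r(z)+\mH_r].
\end{equation}
For $r=1$ the second equation is (\ref{LaxMMZ}).
\item The $\mH_r$ are regular off the walls and $W$-equivariant. The shifts $q\to q+e_i$ and $q\to q+\tau e_i$ conjugate them by $\sigma_3^{(i)}$ and $\sigma_1^{(i)}$ respectively. They satisfy
\begin{equation}\label{flat}
\{h_r,\mH^\circ_s\}-\{h_s,\mH^\circ_r\}+[\mH^\circ_r,\mH^\circ_s]=0 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{propD} we may set $\la=0$ in $f_r(\la,y)$. The resulting operators $\sum_wa_w\hat w$ commute with each other and with $W$. On $W$-invariant functions they act as $\hat H_r=\sum_wa_w$. An invariant function can be prescribed arbitrarily on a small ball off the walls, so the $\hat H_r$ commute.

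The formula for $\hat H_1$ follows from (\ref{quad}) and (\ref{HF}). The top term of $h_r$ comes from $\frac1{2r}\sum y_i^{2r}$. A term containing $\hbar$ arises from a monomial with at most $2r-1$ momenta, one of which has been used to differentiate a coefficient. This gives the bound on the degree of $\mH_r$.

By (\ref{per}), the Dunkl operators lie in the algebra of operators $\sum_w a_w\hat w$ such that
$$a_w(q+e_i)=\sigma_3^{(i)}a_w(q)\sigma_3^{(i)},\qquad a_w(q+\tau e_i)=e^{-\pi\imath(\la-w\la)_i}\sigma_1^{(i)}a_w(q)\sigma_1^{(i)} .$$
At $\la=0$ this gives the stated behaviour under shifts, and shows that $h_r$ is elliptic. The coefficient of $\hbar$ in $[\hat H_1,\hat H_r]=0$ is $\{H,h_r\}=0$, so $h_r\in\cC$. The coefficient of $\hbar^2$ in $[\hat H_r,\hat H_s]=0$ is $\{h_r,\mH_s\}-\{h_s,\mH_r\}+[\mH_r,\mH_s]$ plus a scalar. Its traceless part is (\ref{flat}).

For the Lax equations we use the construction of \cite{Ch1}. Set $\la=ze_1$ with $2z\notin\Gamma$. All walls through this point pass through the origin, so $f_r(\la,y)$ is defined there. So is $y_1$, which involves only roots with $(\alpha,e_1)\neq0$. These two operators commute with each other and with the stabilizer $W'$ of $e_1$.

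A $W'$-invariant function $\psi$ has $2n$ components $\psi_\xi=\hat w_\xi\psi$, where $w_\xi e_1=\xi$. They can be prescribed arbitrarily on a small ball. An operator $a$ commuting with $W'$ acts on the components by the matrix
$$\pi(a)_{\xi\eta}=\sum_{w:\,w\xi=\eta}a^\xi_w,\qquad\text{where}\quad \hat w_\xi\,a\,\hat w_\xi^{-1}=\sum_wa_w^\xi\,\hat w .$$
Thus $\pi$ is a homomorphism. By (\ref{dunkl}), $\pi(y_1)=\hat\mL(z)$. By Proposition \ref{propD}, $\pi(f_r(\la,y))=\hat H_r+\hbar\hat\mM_r(z)$ for some $\hat\mM_r$. These two matrices commute, which is the first equation in (\ref{Laxall}). The second is its coefficient of $\hbar$.

For $r=1$, (\ref{quad}) shows that the off-diagonal entries of $\mM_1$ are $gF^z_{ij}(q_\xi-q_\eta)$ and $\frac12Y_i^z(q_\xi)$. The diagonal entry of $\mM_1+\mH$ at $\xi=\pm e_i$ is the sum of the terms of (\ref{HF}) not involving the index $i$. This is the matrix of \cite{MMZ}.
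\end{proof}

\begin{corollary}\label{corcomm}
At every equilibrium $\zeta$ the operators $\mH_1(\zeta,0)=\mH(\zeta)$, $\mH_2(\zeta,0),\dots,\mH_n(\zeta,0)$ commute.
\end{corollary}
\begin{proof}
All $h_r$ have a critical point at $(\zeta,0)$, so the Poisson brackets in (\ref{flat}) vanish there. This is the freezing argument of \cite{LRS,Ch2}.
\end{proof}

\section{Transport of spins around Liouville tori}\label{sec5}

In this Section the five constants are nonzero. Put $D_r=\{h_r,\cdot\}$ and $h=(h_1,\dots,h_n)$. By (\ref{flat}) the operators $D_r+\mH_r^\circ$ form a flat connection along the joint flow of the $h_r$. Its parallel transport is given by
$$d\psi=-\sum_r\mH_r^\circ\,\psi\,dt_r ,$$
where $t_r$ are the times. We glue the spin spaces over equivalent points of $\mC^{2n}$ by the permutations and Pauli matrices of Theorem \ref{th1}(3). This gluing is consistent up to scalars. So every loop in $M$ which follows the joint flow has a {\it holonomy} in ${\rm PGL}(\mV)$. When we take traces or commutators of holonomies, we mean their lifts to ${\rm SL}(\mV)$.

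\subsection{Completion of the phase space}
The algebraic integrability of (\ref{H}) is known, see \cite{EFMV,ACL}. We give a proof in the form that we need. Note that $X/W=\mP^n$, with coordinates given by the symmetric functions of the $\wp(q_i)$.

\begin{lemma}\label{lemcompl}
There is an irreducible normal variety $\bar M\supset M$ such that $(q,h)$ extends to a finite map $\bar M\to\mP^n\times\mC^n$, and $M$ is the part of $\bar M$ lying off the walls. Over points lying on exactly one wall, $\bar M$ is given by the collision charts. The flows of the $h_r$ extend to a holomorphic action of $\mC^n$ on $\bar M$.
\end{lemma}
\begin{proof}
The top terms of the $h_r$ vanish simultaneously only at $p=0$. Hence $M$ is finite over $(X^{\rm reg}/W)\times\mC^n$. Let $\bar M$ be the normalization of $\mP^n\times\mC^n$ in the function field of $M$.

By Lemma \ref{lemchart}, $h$ and the $D_r$ are holomorphic in a collision chart. The map $(q,h)$ is proper there. Indeed, put $\theta=|u_3|^{1/2}+|p'|$. By (\ref{chart}), $|u_2|=O(1+\theta)$ for bounded $q$. So $h_r$ differs from its top term by $O(\theta^{2r-1})$ for large $\theta$, and the top terms vanish simultaneously only at $\theta=0$. Thus $\theta$ is bounded when $h$ is.

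A normal finite cover is determined by its restriction to the complement of a hypersurface. So the charts are open subsets of $\bar M$. Together with $M$ they cover $\bar M$ up to codimension two, and the $D_r$ extend to $\bar M$ by normality. Vector fields on a complex space generate local flows \cite{Ka}. These flows preserve the fibres of $h$, which are compact, so they are complete.
\end{proof}

\subsection{The holonomy group}
\begin{proposition}\label{prophol}
There is a proper analytic subset $\Delta\subset\mC^n$ over whose complement $h:\bar M\to\mC^n$ is a smooth family of abelian varieties $A=\mC^n/\Lambda$, each of them a single orbit. On such a fibre the holonomy factors through a homomorphism $\rho:\Lambda\to{\rm PGL}(\mV)$, and
\begin{equation}\label{pauli}
\rho(\delta)\ \text{is scalar for }\delta\in2\Lambda,\qquad \tr\rho(\delta)=0\ \text{ for }\delta\notin2\Lambda .
\end{equation}
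\end{proposition}
\begin{proof}
{\it Step 1: orbits.} Let $\Delta$ be the image under the proper map $h$ of the set where $D_1,\dots,D_n$ are linearly dependent. Each fibre of $h$ is finite over $\mP^n$, so an $n$-dimensional orbit meets $M$. At such a point of $M$ the map $h$ is a submersion. By homogeneity, $\bar M$ is smooth and $h$ is a submersion along the whole orbit, and the orbit is open in its fibre. So over the complement of $\Delta$ the fibres form a smooth proper family, and each fibre is a union of compact orbits.

{\it Step 2: large momenta.} Fix $p^0$ with distinct nonzero $(p_i^0)^2$, and consider the fibre $h_r=\frac1{2r}\sum_i(\theta p_i^0)^{2r}$ for $\theta\to\infty$. For generic $q^0$ the $2n$ loops $q^0+[0,1]e_i$ and $q^0+[0,1]\tau e_i$ avoid the walls. Choose a compact connected $W$-invariant subset of $X^{\rm reg}$ containing them.

Over this subset the level set consists of the $|W|$ sheets $p=\theta(wp^0+o(1))$. In $M$ the sheets are identified by $W$, so they lie in one $n$-dimensional orbit $A$. On the sheet $w=1$ we have
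$$dq_j=\sum_r\theta^{2r-1}\big((p_j^0)^{2r-1}+o(1)\big)\,dt_r .$$
Hence the forms $\theta^{2r-1}dt_r$ tend to a basis of constant holomorphic forms on $X$. The $2n$ loops therefore have periods which are independent over $\mathbb R$, and $A$ is compact. Every component of the fibre maps onto $\mP^n$ and so meets $A$. Thus the fibre equals $A$. This proves that $\Delta\neq\mC^n$ and that all fibres outside $\Delta$ are connected.

Since $\deg_p\mH_r\le2r-2$, the connection form is $O(\theta^{-1})$ along the loops. So their holonomies tend to the gluing matrices $\sigma_3^{(i)}$ and $\sigma_1^{(i)}$.

{\it Step 3: collisions.} Let $A$ be any fibre outside $\Delta$. The kernel of the surjection $\pi_1(A\cap M)\to\pi_1(A)=\Lambda$ is normally generated by small loops around the components of the divisor $A\setminus M$. A generic point of such a component lies in a collision chart. By (\ref{Hchart}) the flow of $H$ is transversal to the divisor there. So we may take the loop along a trajectory of $H$. It is the half-turn $x\to e^{\pi\imath}x$, closed up by the reflection in the wall.

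On the trajectory $q'$ and $u_2$ are holomorphic functions of $x^2$, and $dt=x\,dx/u_2$. The residues of $R$ and $K$ give
$$\mH=-\frac{c\,\Pi}{2x^2}+O(1),$$
where $\Pi=P_{ij}$ for the wall $q_i\pm q_j=0$, and $\Pi=\sigma^{(i)}_{4-a}$ for the wall $q_i+\om_a=0$. There is no term of order $1/x$, because $F$ and $Y$ are derivatives. In each case the involution $\Pi$ is the gluing matrix of the reflection, so $\mH(-x)=\Pi\mH(x)\Pi$.

Replacing $\mH^\circ$ by $\mH$ changes the transport only by a scalar. The transport equation then becomes
$$\frac{d\Psi}{dx}=\Big(\frac{\epsilon\Pi}{2x}+O(x)\Big)\Psi,\qquad\epsilon=\pm1 .$$
The exponents differ by at most one, and the coefficient of $x^0$ vanishes. So there is a unique solution $\Psi=G(x)\,x^{\epsilon\Pi/2}$ with holomorphic $G=1+O(x^2)$. By uniqueness $G(-x)=\Pi G(x)\Pi$. Therefore $\Psi(e^{\pi\imath}x)=\imath\epsilon\,\Pi\,\Psi(x)$, and the holonomy of the loop is scalar. This shows that $\rho$ is well defined.

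{\it Step 4: the Pauli group.} Since $\Lambda$ is abelian, the group commutator of $\rho(\delta)$ and $\rho(\delta')$ is a scalar of determinant one. It is a root of unity of order dividing $2^n$, so it is locally constant on the connected set $\mC^n\setminus\Delta$. By Step 2, every lattice $\Lambda$ contains $2n$ elements whose holonomies have the same commutators as the matrices $\sigma_3^{(i)},\sigma_1^{(i)}$.

Let these $2n$ holonomies act on ${\rm End}\,\mV$ by conjugation. Their $4^n$ ordered products are joint eigenvectors with distinct characters, so they form a basis. Any $\rho(\delta)$ is also a joint eigenvector, hence is proportional to one of the products. Thus $\rho(\Lambda)$ has $4^n$ elements. Their squares have trivial character and so are scalar. The kernel of $\rho$ therefore contains $2\Lambda$, and equals $2\Lambda$ by comparison of indices. Finally, a matrix with a nontrivial character has zero trace.
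\end{proof}

Step 4 is a form of the familiar rigidity of simple projectively flat bundles on a complex torus, cf. \cite{Mu}.

\section{Spectrum of the spin chain}\label{sec6}

In this Section we degenerate the tori of Proposition \ref{prophol} to an equilibrium.

\subsection{The statement}
\begin{theorem}\label{th2}
{\rm(a)} Let the five constants be nonzero, and let $\zeta$ be a regular equilibrium. Let $\pm\ka_{rk}$ be the eigenvalues of the linearized flow of $h_r$ on the $k$-th pair of normal modes, so that $\ka_{1k}=\ka_k$. There are positive odd integers $\ell_1,\dots,\ell_n$ and an automorphism of $\mV$ which simultaneously conjugates the operators $\mH_r^\circ(\zeta,0)$ to
\begin{equation}\label{diag}
\frac14\sum_{k=1}^n\ell_k\,\ka_{rk}\,\sigma_3^{(k)},\qquad r=1,\dots,n .
\end{equation}
In particular, these $n$ operators are linearly independent and have simple joint spectrum. If $\ka_1^2,\dots,\ka_n^2$ lie in an open half-plane whose boundary passes through $0$, then all $\ell_k=1$.

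{\rm(b)} Formula (\ref{main}) holds at every point of the principal family, for every choice of the signs of $g,\nu_0,\dots,\nu_3$.
\end{theorem}

\subsection{Proof of the theorem}
We use a theorem of Vey \cite{Vey}. It concerns $n$ Poisson commuting holomorphic functions with a common critical point on a $2n$-dimensional symplectic manifold. If their quadratic parts span a Cartan subalgebra of $\mathfrak{sp}_{2n}$, then there are local canonical coordinates $(a,b)$ in which these functions depend only on $I_k=a_kb_k$.

Apply this at a regular equilibrium $m^*=(\zeta,0)$, and let $\mathcal D\subset M$ be a small polydisc in the coordinates $(a,b)$. Then $h_r=h_r(m^*)+\sum_k\ka_{rk}I_k+\dots$ with $\det(\ka_{rk})\ne0$. So $I_1,\dots,I_n$ are local coordinates on the base of $h$, and from now on we use the times of their flows. The flow of $I_k$ multiplies $a_k$ and $b_k$ by $e^{\pm t}$. Hence $\gamma_k=2\pi\imath e_k$ is a period. The corresponding components of the connection are
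\begin{equation}\label{N}
\mN_k=\sum_r\frac{\p I_k}{\p h_r}\,\mH_r^\circ,\qquad\text{so that}\quad \mH_r^\circ(m^*)=\sum_k\ka_{rk}\,\mN_k(m^*).
\end{equation}

Let $T_k(m)\in{\rm SL}(\mV)$ be the transport along $\gamma_k$ starting at $m\in\mathcal D$. It is holomorphic in $m$. On the fixed set $\mathcal S_k=\{a_k=b_k=0\}$ of the flow of $I_k$ we have
\begin{equation}\label{exp}
T_k=\exp(-2\pi\imath\,\mN_k).
\end{equation}
For a nonempty set $J$, the flow for the time $\frac12\sum_{k\in J}\gamma_k$ changes the signs of $a_k,b_k$ with $k\in J$. So it moves a generic point of $\mathcal D$, and $\sum_{k\in J}\gamma_k\notin2\Lambda$. By (\ref{pauli}) and continuity, everywhere on $\mathcal D$
\begin{equation}\label{Tk}
T_k^2\ \text{is scalar},\qquad \tr\prod_{k\in J}T_k=0\quad(J\neq\varnothing).
\end{equation}

This determines the eigenvalues of $\mN_k(m^*)$ only modulo integers. To go further we need the periods which survive on the hyperplane $I_k=0$. Fix $k$, and take $m\in\mathcal S_k$ such that $I(m)$ lies on no component of $\Delta$ other than this hyperplane. Such points are dense in $\mathcal S_k$. Let $\mathcal B$ be a small polydisc in the base centred at $I(m)$, and let $\mathcal B^*=\mathcal B\setminus\{I_k=0\}$. Then $\mathcal B^*$ does not meet $\Delta$.

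\begin{lemma}\label{lemper}
The period lattices over $\mathcal B^*$ contain a primitive sublattice $\Lambda'$ of rank $2n-1$ whose elements extend to holomorphic functions $\mathcal B\to\mC^n$.
\end{lemma}
\begin{proof}
The hyperplane class of $\mP^n$ polarizes the fibres. The Riemann form vanishes on each pair $\gamma_i,\gamma_j$, since the corresponding real torus lies in the contractible set $\mathcal D$. Complete the $\gamma_j$ to a symplectic basis of $\Lambda\otimes\mathbb Q$ by vectors $\delta_l=\sum_jB_{lj}\gamma_j$. By the Riemann relations, $B$ is symmetric and we may take ${\rm Im}\,B>0$. The monodromy around $I_k=0$ fixes the $\gamma_j$ and the Riemann form. So it acts by $B\to B+C$ with a rational symmetric matrix $C$.

Let $v$ be a nonzero integer vector with $v^TCv\in\mZ$. The function $\exp(2\pi\imath\,v^TBv)$ is single-valued, bounded and nowhere zero on $\mathcal B^*$. Hence it is a power of $I_k$ times a nowhere vanishing holomorphic function on $\mathcal B$. It follows that
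$$B=\frac{C}{2\pi\imath}\log I_k+(\text{a matrix holomorphic on }\mathcal B).$$
This is the simplest case of the nilpotent orbit theorem.

The periods of a Lagrangian fibration are closed 1-forms on the base. So $\p B_{lj}/\p I_k=\p B_{lk}/\p I_j$. For $j\ne k$ the right side is holomorphic on $\mathcal B$, which forces $C_{lj}=0$. As $C$ is symmetric, only $C_{kk}$ can be nonzero. Hence $\delta_l$ is holomorphic on $\mathcal B$ for $l\neq k$. Take for $\Lambda'$ the intersection of $\Lambda$ with the rational span of all $\gamma_j$ and of the $\delta_l$ with $l\ne k$.
\end{proof}

\begin{lemma}\label{lemtwo}
On $\mathcal S_k$ the matrix $\mN_k$ is proportional to $T_k$.
\end{lemma}
\begin{proof}
By continuity it suffices to consider a point $m$ as above. Let $\delta\in\Lambda'$. The flow for the time $\delta(I)$ is the identity over $\mathcal B^*$, and hence also over $\mathcal B$.

The times $t\in\mC^n$ at which the trajectory of $m$ leaves $M$ form a proper analytic subset. Join $0$ to $\delta(I(m))$ by a path avoiding this subset. We obtain a loop in $M$ based at $m$, which deforms to loops based at nearby points. So the holonomy $T_\delta$ of this loop is a limit of the holonomies $\rho(\delta)$ of nearby smooth fibres.

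Choose $2^{2n-1}$ representatives $\delta$ of $\Lambda'/2\Lambda'$. Since $\Lambda'$ is primitive, they are distinct modulo $2\Lambda$. By (\ref{pauli}), $\tr(T_\delta T_{\delta'}^{-1})=0$ for two different representatives. Hence the $T_\delta$ are linearly independent.

The vector field $\sum_r(\p I_k/\p h_r)D_r$ vanishes at $m$, and therefore on the orbit of $m$. So (\ref{flat}) gives $D_r\mN_k+[\mH_r^\circ,\mN_k]=0$ along this orbit. That is, $\mN_k$ is parallel, and $\mN_k(m)$ commutes with every $T_\delta$. Thus its commutant has dimension at least $2^{2n-1}$.

By (\ref{exp}) this commutant is contained in the commutant of $T_k(m)$. By (\ref{Tk}), $T_k(m)$ is diagonalizable with two eigenspaces of dimension $2^{n-1}$, so its commutant has dimension exactly $2^{2n-1}$. The two commutants therefore coincide, and $\mN_k(m)$ is a linear combination of $1$ and $T_k(m)$. Both $\mN_k$ and $T_k$ are traceless, and the claim follows.
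\end{proof}

\begin{lemma}\label{lemvar}
Let $\chi=\wp''/\wp'$. For all $q$ off the walls,
\begin{equation}\label{var}
2^{-n}\tr\big(\mH^\circ(q)\big)^2=\frac1{16}\sum_{i=1}^n\big(\p_i^2U-\chi(q_i)\,\p_iU\big).
\end{equation}
\end{lemma}
\begin{proof}
Distinct products of Pauli matrices are orthogonal for the trace form. By (\ref{chain}) the left side equals
$$\frac{g^2}4\sum_{i<j}\sum_{a=1}^3\big(\vf_a'(q_{ij})+\vf_a'(q^+_{ij})\big)^2+\frac14\sum_i\sum_{a=1}^3\nu_a^2\,\vf_a'(q_i+\om_a)^2 .$$
Now apply the identities (\ref{id1}) and (\ref{id2}) of the Appendix.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th2}.}
(a) The point $m^*$ lies on every $\mathcal S_k$. By Lemma \ref{lemtwo} and (\ref{Tk}), $\mN_k(m^*)$ is diagonalizable with eigenvalues $\pm\theta_k$. Since $\tr T_k=0$, (\ref{exp}) gives $\cos2\pi\theta_k=0$. So we may write $\theta_k=\ell_k/4$ with $\ell_k$ positive and odd.

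The matrices $4\mN_k(m^*)/\ell_k$ are involutions, and they commute by Corollary \ref{corcomm}. By (\ref{Tk}) all their nontrivial products are traceless. So they define the regular representation of $\mZ_2^n$, and are simultaneously conjugate to $\sigma_3^{(1)},\dots,\sigma_3^{(n)}$. Together with (\ref{N}) this gives (\ref{diag}).

Now evaluate (\ref{var}) at $\zeta$. The left side is $\frac1{16}\sum\ell_k^2\ka_k^2$ by (\ref{diag}). The right side is $\frac1{16}\sum\ka_k^2$, because $\nabla U(\zeta)=0$. Hence
$$\sum_k(\ell_k^2-1)\,\ka_k^2=0 .$$
The coefficients are nonnegative. If all $\ka_k^2$ lie in an open half-plane with $0$ on its boundary, the coefficients must vanish.

(b) By (a), formula (\ref{main}) holds on the open set of Lemma \ref{lemreg} for all $32$ choices of signs. The right side of (\ref{main}) is a symmetric polynomial in the $\ka_k^2$, so it is a polynomial in the entries of the Hessian of $U$. The difference of the two sides can thus be written as a polynomial in $E$ and in $g,\nu_0,\dots,\nu_3$, of degree at most one in each constant, with coefficients holomorphic on $Z_0$. These coefficients vanish on the open set. Since $Z_0$ is irreducible, they vanish identically. \hfill$\scriptstyle\blacksquare$

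\subsection{The uniform chain}
On the principal family, Theorem \ref{th2} gives the partition function
$$\tr e^{-\beta\mH(\zeta)}=e^{-\beta\mE(\zeta)}\prod_{k=1}^n2\cosh\frac{\beta\ka_k}4 .$$
It is that of $n$ free fermionic modes with energies $\ka_k/2$. For one choice of constants, both the equilibrium and the frequencies are explicit.

\begin{corollary}\label{coruni}
Let $\nu_0^2=\dots=\nu_3^2=g^2/4$ and $\zeta_j=\frac{2(n-j)+1}{4n}$. For every $\tau$, the eigenvalues of $\mH(\zeta)$ are $\mE(\zeta)+\frac14\sum_k\pm\ka_k$, where
\begin{equation}\label{uni}
\ka_k^2=g^2\sum_{l=1}^{2n-1}\wp''\Big(\frac l{2n}\Big)\Big(1-\cos\frac{\pi kl}n\Big),\qquad k=1,\dots,n .
\end{equation}
\end{corollary}
\begin{proof}
Since $\sum_a\wp(q+\om_a)=4\wp(2q)$, we have $\p_iU=g^2\sum_{\eta\ne e_i}\wp'(q_i-q_\eta)$. The $2n$ points $\pm\zeta_j$ are equally spaced modulo $1$, so $\zeta$ is an equilibrium. The vectors $(\sin2\pi k\zeta_j)_j$ are eigenvectors of the Hessian with eigenvalues (\ref{uni}).

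Take $g$ real and $\tau$ imaginary and large. Then the Hessian of $U$ stays positive definite on the alcove while $\nu_2^2,\nu_3^2$ decrease from $g^2/4$ to $0$. This joins $\zeta$ to the real equilibrium inside the smooth locus of $Z$. So $\zeta$ belongs to $Z_0$ for these values, and by analyticity for all $\tau$ and $g$.
\end{proof}

As a check, take $n=2$, $g=1$, $\nu_a=1/2$ and $\tau\to\imath\infty$. Then (\ref{uni}) gives $\ka_1=6\pi^2$ and $\ka_2=8\pi^2$, as does (\ref{trig}). Formula (\ref{chain}) becomes
$$\pi^{-2}\mH^\circ=-\tfrac32\,\sigma_3^{(1)}\sigma_3^{(2)}-\tfrac1{\sqrt2}\big(\sigma_1^{(1)}\sigma_1^{(2)}+\sigma_2^{(1)}\sigma_2^{(2)}\big)
-\big(1+\tfrac1{\sqrt2}\big)\sigma_3^{(1)}-\big(1-\tfrac1{\sqrt2}\big)\sigma_3^{(2)} .$$
Its eigenvalues are $\pm\frac72$ and $\pm\frac12$, that is, $\frac14(\pm6\pm8)$.

\section{Concluding remarks}\label{sec7}

The commutativity of the spin Hamiltonians is proved at every equilibrium. Formula (\ref{main}) is proved on the principal family, and at the regular equilibria which satisfy the assumptions of Theorem \ref{th2}(a) including the half-plane condition. At the other regular equilibria covered by that theorem the spectrum is still that of free fermions, but we have not excluded $\ell_k>1$. The proof gives the eigenvalues, but no formula for the eigenvectors.

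We have not treated the Shibukawa-Ueno operators of \cite{MMZ} or the ${\rm GL}_N$ matrices of \cite{MMZ2}. The argument suggests two conjectures. For ${\rm GL}_N$, the spectrum should be ${\rm const}+\frac1N\sum_km_k\ka_k$ with $0\le m_k\le N-1$. For the spin $\frac12$ chain of \cite{SeZ}, it should be ${\rm const}+\frac14\sum_{k=1}^{n-1}\pm\ka_k$, with every value taken twice, where $\ka_k$ are the nonzero frequencies of the equally spaced Calogero-Moser equilibrium.

\subsection*{Main notations}
{\small
$X$, $W$, $M$, $\bar M$ -- the torus $(\mC/\Gamma)^n$, the Weyl group, the phase space and its completion;

$\mV$ -- the spin space $(\mC^2)^{\otimes n}$;

$\cC$, $f_r$, $h_r$ -- the algebra of classical integrals and two sets of its generators;

$\zeta$, $\ka_k$, $Z_0$ -- an equilibrium, its frequencies and the principal family;

$y_\xi(\la)$ -- the Dunkl operators (\ref{dunkl});

$\hat H_r$, $\mH_r$ -- the quantum Hamiltonians and their coefficients of $\hbar$;

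$\Lambda$, $\rho$ -- the period lattice of a Liouville torus and the holonomy;

$I_k$, $\mN_k$, $T_k$ -- the action variables at an equilibrium, the matrices (\ref{N}) and their transports.
}

\section{Appendix: elliptic functions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{Definitions.}
Let $\vartheta$ be the odd Jacobi theta-function for the lattice $\Gamma$. The half-periods are $\om_0=0$, $\om_1=\frac12$, $\om_2=\frac{1+\tau}2$, $\om_3=\frac\tau2$. We put $E_2=-(\log\vartheta)''$ and
\begin{equation}\label{quasi}
\phi(z,u)=\frac{\vartheta'(0)\vartheta(z+u)}{\vartheta(z)\vartheta(u)},\qquad \phi(z+1,u)=\phi(z,u),\qquad \phi(z+\tau,u)=e^{-2\pi\imath u}\phi(z,u).
\end{equation}
For $a=1,2,3$ let $\vf_a(x)=e^{2\pi\imath x\p_\tau\om_a}\phi(x,\om_a)$ and $\wp_a=\wp(\om_a)$. The function $\vf_a$ is odd and has residue $1$ at $x=0$. It is periodic under $2\om_a$ and changes sign under $2\om_b$ for $b\ne a$. For $\{a,b,c\}=\{1,2,3\}$ we have $\vf_a^2=\wp-\wp_a$ and $\vf_a'=-\vf_b\vf_c$. Hence
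\begin{equation}\label{sumsq}
\sum_{a=1}^3(\vf_a')^2=\frac12\,\wp'' .
\end{equation}
Moreover,
\begin{equation}\label{chi}
\chi(x)=\frac{\wp''(x)}{\wp'(x)}=-2\sum_{a=1}^3\vf_a(2x).
\end{equation}
Indeed, both sides are odd elliptic functions with simple poles, of residue $-3$ at $0$ and residue $1$ at $\om_1,\om_2,\om_3$.

\paragraph{Identities used in Lemma \ref{lemvar}.}
Put $\square_x=\p_x^2-\chi(x)\p_x$. Then
\begin{gather}
\square_x\wp(x)=0,\qquad \square_x\wp(x+\om_a)=8\,\vf_a'(x+\om_a)^2\quad(a=1,2,3),\label{id1}\\
(\square_x+\square_y)\big(\wp(x-y)+\wp(x+y)\big)=4\sum_{a=1}^3\big(\vf_a'(x-y)+\vf_a'(x+y)\big)^2 .\label{id2}
\end{gather}

For (\ref{id1}), note that $\square_xF(\wp(x))=\wp'(x)^2F''(\wp(x))$ for any function $F$. Also
$$\wp(x+\om_a)-\wp_a=\vf_a(x+\om_a)^2=\frac{c_a}{\wp(x)-\wp_a},\qquad c_a=(\wp_a-\wp_b)(\wp_a-\wp_c).$$
So both sides of the second identity in (\ref{id1}) equal $2c_a\wp'(x)^2/(\wp(x)-\wp_a)^3$.

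By (\ref{sumsq}), identity (\ref{id2}) is equivalent to the vanishing of
$$\Phi(x,y)=8\sum_{a=1}^3\vf_a'(x-y)\vf_a'(x+y)+\big(\chi(x)\p_x+\chi(y)\p_y\big)\big(\wp(x-y)+\wp(x+y)\big).$$
This function is symmetric, and it is even and elliptic in each variable. It has no pole at $x=\om_a$, $a=0,\dots,3$, because $\wp'(x-y)+\wp'(x+y)$ vanishes there. As $x-y\to0$ with $s=(x+y)/2$ fixed,
$$\Phi=-\frac{8\sum_a\vf_a'(2s)+2\chi'(s)}{(x-y)^2}+O(1),$$
and the numerator is zero by (\ref{chi}). By evenness there is no pole at $x=-y$ either. So $\Phi$ is constant. Letting $y\to0$ gives $\Phi=4\wp''(x)+2\wp''(x)-6\wp''(x)=0$.

\end{document}
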